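\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title[An elementary proof of the Sam--Snowden theorem]{An elementary proof of the Sam--Snowden theorem\\ on Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and Snowden deduced Stembridge's stability conjecture from a finite generation theorem for rings and modules built from Kronecker multiplicity spaces. We give a short proof of that theorem. We span the multiplicity spaces by tensor contractions, and obtain finite generation from the fact that differentiating one generic contraction by another gives a sum of contractions. The only results quoted are the construction of Specht modules and the Hilbert basis theorem.
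\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stable triples}

By a {\bf triple} of size $m$ we mean a list $\theta=(\alpha,\beta,\gamma)$ of three partitions of $m$. Triples are added row by row. Writing $\bM_\alpha$ for the complex Specht module of $S_m$ of shape $\alpha$, put
\[
\bK_\theta=\Hom_{S_m}(\bM_\alpha,\bM_\beta\otimes\bM_\gamma), \qquad g_\theta=\dim \bK_\theta.
\]
The numbers $g_\theta$ are the {\bf Kronecker coefficients}. Murnaghan \cite{murnaghan} noticed that they stop changing when the three first rows are lengthened far enough. Stembridge \cite{stembridge} asked which other directions of growth have this property.

\begin{definition}[Stembridge]
Call $\theta$ {\bf stable} if $g_\theta>0$ and the sequence $(g_{d\theta+\eta})_{d\ge 0}$ is eventually constant for each triple $\eta$.
\end{definition}

He showed that stability forces $g_{d\theta}=1$ for all $d>0$, and conjectured the converse. Sam and Snowden \cite{SS} derived the conjecture from a structure theorem that holds for every triple, stable or not. The purpose of this note is to prove their theorem without algebraic groups or algebraic geometry.

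\subsection{Statement of results}

To triples $\theta$ and $\eta$ attach the graded vector spaces
\[
B_\theta=\bigoplus_{d\ge 0}\bK_{d\theta}, \qquad N_\theta^\eta=\bigoplus_{d\ge 0}\bK_{d\theta+\eta}.
\]

\begin{theorem}[Sam--Snowden] \label{mainthm}
There is a product making $B_\theta$ a graded integral domain, finitely generated over $\bC$. For every $\eta$, the space $N_\theta^\eta$ is a graded module over this ring, and it is torsion-free and finitely generated.
\end{theorem}

\begin{corollary}[Stembridge's conjecture]
The stable triples are exactly those with $g_{d\theta}=1$ for all $d>0$.
\end{corollary}

\begin{proof}
If every $g_{d\theta}$ is $1$, then $B_\theta=\bC[f]$ for any non-zero $f$ of degree one. Multiplication by $f$ from $\bK_{d\theta+\eta}$ to $\bK_{(d+1)\theta+\eta}$ is always injective, and it is surjective once $d$ exceeds the degrees of a finite set of generators of $N_\theta^\eta$. So $\theta$ is stable.

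Conversely, let $\theta$ be stable. The $g_{d\theta}$ are then bounded, and they are positive because $g_\theta>0$ and $B_\theta$ is a domain. Suppose $f,h\in\bK_{d\theta}$ were linearly independent. A binary form over $\bC$ is a product of linear forms, so $f^k,f^{k-1}h,\dots,h^k$ would be linearly independent too. This gives $g_{kd\theta}>k$ for all $k$, a contradiction.
\end{proof}

\subsection{Related work}

The proof in \cite{SS} passes to general linear groups by Schur--Weyl duality, obtains the product from the Borel--Weil theorem, and then quotes finite generation for invariants and covariants of reductive groups. Christandl, Harrow, and Mitchison \cite{CHM} had used a ring of the same kind to show that the triples with $g_\theta>0$ and boundedly many rows form a finitely generated semigroup. The conjecture was later reproved by Paradan \cite{paradan}, using ``quantization commutes with reduction,'' and by Pelletier \cite{pelletier}, using Luna's slice theorem. These two papers also describe the limiting values, which we do not.

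The quickest route to Theorem~\ref{mainthm} that we know from existing results is to identify $\bK_\theta$ with a space of highest weight vectors in a polynomial ring, and to apply the Had\v{z}iev--Grosshans theorem on invariants of a maximal unipotent subgroup \cite[\S 9]{grosshans}. The finiteness is then contained in the quoted theorem, which rests on highest weight theory and on finite generation for reductive groups. The proof below needs neither of these, and it does not use Schur--Weyl duality. Their place is taken by the Leibniz rule and an orthogonality argument of a few lines.

Its two preliminary steps are known in substance, and we prove both. The polynomials of Proposition~\ref{prop:span} are classical; see B\"urgisser--Ikenmeyer \cite[\S 4.2]{BI}, Ikenmeyer \cite[\S 3]{ikenmeyer}, and Amanov--Yeliussizov \cite{AY}, where they appear as highest weight vectors. Stembridge \cite{stembridge} already multiplies highest weight vectors to compare Kronecker coefficients. Proposition~\ref{prop:fg} is a form of Hilbert's argument \cite{hilbert} in which an inner product replaces the group. We take this idea from the work of Mendes and Radeschi on Laplacian algebras \cite{MR}. Schrijver's theory of contraction-closed tensor algebras \cite{schrijver} is in a similar spirit.

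What we add is the link between the two steps. After the Specht generators are replaced by generic tensors, the polynomials of the first step satisfy the hypothesis of the second.

\subsection{Outline of paper}

The preliminary steps occupy \S\ref{sec:bg}, and \S\ref{sec:proof} combines them to prove Theorem~\ref{mainthm}. In \S\ref{sec:rmk}, on which nothing else depends, we compare the construction with that of \cite{SS} and note two extensions.

\section{Background} \label{sec:bg}

\subsection{Specht modules and Kronecker coefficients}

Let $E=\bC^n$, with basis $v_1,\dots,v_n$, where $n$ is at least the number of rows of each partition under consideration. If $\alpha$ is a partition of $m$ with column lengths $c_1,\dots,c_s$, set
\[
\epsilon_\alpha=\bigotimes_{q=1}^s\Big(\sum_{\pi\in S_{c_q}}\sgn(\pi)\,v_{\pi(1)}\otimes\cdots\otimes v_{\pi(c_q)}\Big)\in E^{\otimes m}.
\]
The span of the $S_m$-orbit of $\epsilon_\alpha$ is $\bM_\alpha$. This is the usual construction of the Specht module \cite[\S\S 2.3--2.4]{sagan}: if we read $v_{i_1}\otimes\cdots\otimes v_{i_m}$ as the tabloid having $p$ in row $i_p$, then $\epsilon_\alpha$ is a polytabloid of shape $\alpha$.

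Let $T_m=E^{\otimes m}\otimes E^{\otimes m}\otimes E^{\otimes m}$, with its action of $S_m^3=S_m\times S_m\times S_m$. An element of $T_m$ is an array $t=(t_{\bi,\bj,\bk})$ indexed by three words of length $m$ in the letters $1,\dots,n$. Concatenating words gives a product $T_m\times T_{m'}\to T_{m+m'}$, namely
\[
(t\otimes t')_{\bi\bi',\,\bj\bj',\,\bk\bk'}=t_{\bi,\bj,\bk}\,t'_{\bi',\bj',\bk'}.
\]
For a triple $\theta=(\alpha,\beta,\gamma)$ of size $m$, let $\epsilon_\theta\in T_m$ be the array with entries $(\epsilon_\alpha)_\bi(\epsilon_\beta)_\bj(\epsilon_\gamma)_\bk$. The columns of a sum of two partitions are the columns of the summands, rearranged. Hence, if $\eta$ has size $m'$,
\begin{equation} \label{eq:columns}
\text{$\epsilon_\theta\otimes\epsilon_\eta$ and $\epsilon_{\theta+\eta}$ lie in the same $S_{m+m'}^3$-orbit.}
\end{equation}

Let $\bC[x]$ be the polynomial ring in variables $x^{ijk}$, $1\le i,j,k\le n$. For $t\in T_m$ put
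\[
[t]=\sum_{\bi,\bj,\bk}t_{\bi,\bj,\bk}\;x^{i_1j_1k_1}\cdots x^{i_mj_mk_m}.
\]
Define $P_\theta\subset\bC[x]$ to be the span of the polynomials $[\sigma\epsilon_\theta]$ with $\sigma\in S_m^3$. These polynomials do not change when $n$ is increased.

\begin{proposition} \label{prop:span}
The map $t\mapsto[t]$ induces an isomorphism $\bK_\theta\cong P_\theta$.
\end{proposition}

\begin{proof}
The $\sigma\epsilon_\theta$ span $M=\bM_\alpha\otimes\bM_\beta\otimes\bM_\gamma$, so $P_\theta$ is the image of $M$. The standard bilinear form on $E^{\otimes m}$ is $S_m$-invariant, and it is non-degenerate on $\bM_\alpha$ because $\bM_\alpha$ is spanned by real vectors. It thus identifies $\bK_\theta$ with $M^{S_m}$, where $S_m$ acts diagonally.

Now $t\mapsto[t]$ is the multiplication map $(E\otimes E\otimes E)^{\otimes m}\to\Sym^m(E\otimes E\otimes E)$. It is injective on $S_m$-invariant tensors, and it takes the same value on $t$ as on the average of $t$ over $S_m$. So it maps $M^{S_m}$ isomorphically onto $P_\theta$.
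\end{proof}

\subsection{A criterion for finite generation}

For $F\in\bC[\xi_1,\dots,\xi_\ell]$, let $F(\partial)$ be the differential operator obtained by substituting $\partial/\partial\xi_i$ for each $\xi_i$.

\begin{proposition} \label{prop:fg}
Let $\mathcal{C}\subset\bC[\xi_1,\dots,\xi_\ell]$ be a set of homogeneous polynomials with real coefficients, and let $A$ be its span. Suppose that $A$ contains $1$, and contains $FG$ and $F(\partial)G$ for all $F,G\in\mathcal{C}$. Then finitely many members of $\mathcal{C}$ generate $A$ as a $\bC$-algebra.
\end{proposition}

\begin{proof}
Use the Hermitian inner product in which the monomials are orthogonal and $\xi_1^{p_1}\cdots\xi_\ell^{p_\ell}$ has squared norm $p_1!\cdots p_\ell!$. Multiplication by $\xi_i$ is adjoint to $\partial/\partial\xi_i$, so multiplication by $F\in\mathcal{C}$ is adjoint to $F(\partial)$.

Consider the ideal of $\bC[\xi_1,\dots,\xi_\ell]$ generated by the members of $\mathcal{C}$ of positive degree. By the Hilbert basis theorem, finitely many of them, say $F_1,\dots,F_r$, already generate it. Write $A_k$ for the degree $k$ part of $A$. By induction on degree, it suffices to show that for $k>0$ the inclusion
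\[
\sum_{i=1}^r F_i\,A_{k-\deg F_i}\subset A_k
\]
is an equality. Let $G\in A_k$ be orthogonal to the left side. By hypothesis $H_i=F_i(\partial)G$ lies in $A_{k-\deg F_i}$, so $\langle H_i,H_i\rangle=\langle F_iH_i,G\rangle=0$, and $H_i=0$. On the other hand, $G=\sum F_iQ_i$ for some polynomials $Q_i$. Therefore $\langle G,G\rangle=\sum\langle Q_i,H_i\rangle=0$, and $G=0$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}} \label{sec:proof}

Let $\theta$ and $\eta$ have sizes $a$ and $b$. Let $y$ and $z$ be generic elements of $T_a$ and $T_b$, that is, arrays whose entries are new independent variables. A {\bf contraction} of type $(d,e)$ is a polynomial
\[
[\sigma(y^{\otimes d}\otimes z^{\otimes e})]\in\bC[x,y,z], \qquad \sigma\in S_{da+eb}^3.
\]
It is homogeneous and has integer coefficients. The contraction of type $(0,0)$ is $1$.

We will also use index notation. The index slots of each of the symbols $x$, $y$, $z$ fall into three groups, which we call colors. The slots of $x$ are upper and those of $y$ and $z$ are lower. A contraction is the same thing as a product of such symbols, summed over all its indices from $1$ to $n$, in which
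\begin{equation} \label{eq:rule}
\text{each index fills exactly two slots, one upper and one lower, of the same color.}
\end{equation}
Indeed, \eqref{eq:rule} forces a product with $d$ factors $y$ and $e$ factors $z$ to have $da+eb$ factors $x$, and the three components of $\sigma$ record how the slots of each color are matched. For example, when $a=2$ the sum $\sum x^{ijk}x^{i'j'k'}y_{ii',\,j'j,\,kk'}$ is a contraction of type $(1,0)$.

\begin{proposition} \label{prop:closed}
If $F$ and $G$ are contractions, then $FG$ is a contraction and $F(\partial)G$ is a linear combination of contractions.
\end{proposition}

\begin{proof}
Write $F$ and $G$ with disjoint sets of indices. Their product then obeys \eqref{eq:rule}.

In $F(\partial)$, count the slots of $\partial/\partial x$ as lower and those of $\partial/\partial y$ and $\partial/\partial z$ as upper. Every slot of $F$ has been reversed, so the expression $F(\partial)G$ obeys \eqref{eq:rule}. By the Leibniz rule it is a sum of terms, one for each way of assigning to the derivatives distinct factors of $G$ bearing the same letter. In such a term, each derivative and its factor are replaced by a product of Kronecker deltas, as in
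\[
\frac{\partial x^{ijk}}{\partial x^{i'j'k'}}=\delta^i_{i'}\,\delta^j_{j'}\,\delta^k_{k'}.
\]
Each delta inherits one upper and one lower slot of a single color, so \eqref{eq:rule} still holds.

Now remove the deltas one at a time. If the two slots of a delta carry the same index, summing over it gives the scalar $n$. If they carry different indices, summing over one of them deletes the delta and renames that index as the other. Both moves preserve \eqref{eq:rule}. When no deltas remain, the term is a power of $n$ times a contraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Propositions~\ref{prop:fg} and~\ref{prop:closed}, the span $A$ of all contractions is an algebra generated by finitely many contractions. Take two more variables $u,w$, and substitute entry by entry to define a homomorphism of $\bC[x]$-algebras
\[
\varphi\colon\bC[x,y,z]\to\bC[x,u,w], \qquad y\mapsto u\,\epsilon_\theta, \quad z\mapsto w\,\epsilon_\eta.
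\]
By \eqref{eq:columns}, the images of the contractions of type $(d,e)$ are exactly the polynomials $[\sigma\epsilon_{d\theta+e\eta}]\,u^dw^e$ with $\sigma\in S^3_{da+eb}$. Hence
\[
\varphi(A)=\bigoplus_{d,e\ge 0}P_{d\theta+e\eta}\,u^dw^e,
\]
and this algebra has finitely many generators, each homogeneous in $u$ and in $w$. It is a domain, being a subring of a polynomial ring.

Proposition~\ref{prop:span} identifies $B_\theta$ and $N_\theta^\eta$ with the parts of $\varphi(A)$ of $w$-degree $0$ and $1$, graded by the degree in $u$. So $B_\theta$ is a graded domain and $N_\theta^\eta$ is a torsion-free graded module over it. The product on $B_\theta$ is multiplication of the polynomials in the spaces $P_{d\theta}$, and does not depend on $\eta$ or $n$. Finally, the generators of $w$-degree $0$ generate the algebra $B_\theta$, and those of $w$-degree $1$ generate the module $N_\theta^\eta$.
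\end{proof}

\section{Remarks and complements} \label{sec:rmk}

\subsection{Comparison with the original construction}

Our ring and module are isomorphic to those of \cite{SS}. There one takes spaces $U$, $V$, $W$ with $U\cong V^*\otimes W^*$, and realizes $\bK_\theta$ as the space of $H$-invariant sections of a line bundle on the flag variety of $\Gamma=\GL(U)\times\GL(V)\times\GL(W)$. Here $H$ is the stabilizer of the tensor $\tau\in U\otimes V\otimes W$ given by the isomorphism $V^*\otimes W^*\to U$.

Regard the $x^{ijk}$ as coordinates on $U\otimes V\otimes W$. The non-zero elements $f$ of $P_\theta$ are highest weight vectors, so the function $g\mapsto f(g^{-1}\tau)$ on $\Gamma$ is such a section. This assignment respects products. It is injective because the orbit $\Gamma\tau$ is dense, and it is then bijective because both spaces have dimension $g_\theta$.

By the first fundamental theorem of invariant theory, $A$ is the ring of invariants of $\GL(E)^3$ in $\bC[x,y,z]$. From that point of view, adjoining $y$ and $z$ and then specializing them is the classical passage from covariants to their leading coefficients, which also underlies the Had\v{z}iev--Grosshans theorem. Defining $A$ by a spanning set is what lets us dispense with the group, since both the image of $\varphi$ and the closure under differentiation can be read off from the contractions.

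\subsection{Several directions}

Given triples $\theta_1,\dots,\theta_r$, use one generic tensor for each in place of $y$ and $z$. The argument of \S\ref{sec:proof} then shows that
\[
\bigoplus_{d_1,\dots,d_r\ge 0}\bK_{d_1\theta_1+\cdots+d_r\theta_r}
\]
is a finitely generated multigraded domain. By Gordan's lemma we may choose the $\theta_i$ to generate the monoid of all triples with at most $n$ rows. This recovers the semigroup theorem of \cite{CHM}.

\subsection{More tensor factors}

The number of colors played no role. With $k$ colors, the same proof gives Theorem~\ref{mainthm} and its corollary for the spaces $(\bM_{\alpha^1}\otimes\cdots\otimes\bM_{\alpha^k})^{S_m}$ attached to $k$-tuples of partitions of $m$.

\end{document}
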